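\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}^{n-1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{A short proof of optimal dispersive estimates for the wave equation
with $C^{\frac{n-3}{2}}$ potentials in all dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Cardoso and Vodev showed that $e^{it\sqrt{-\Delta+V}}$
disperses without loss of derivatives if $4\le n\le 7$ and $V$ has
$\frac{n-3}{2}$ derivatives of size $O(\langle x\rangle^{-\delta})$,
$\delta>\frac{n+1}{2}$. We give a short proof, valid for every $n\ge 4$. It
rests on a Besov bound for the distorted plane waves as functions of the
frequency.

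\section{Introduction and statement of results}

Let $G_0=-\Delta$ on $L^2(\R^n)$. Free waves of frequency about $1/h$ decay
according to
$$\left\|e^{it\sqrt{G_0}}\varphi(h\sqrt{G_0})\right\|_{L^1\to L^\infty}
\le Ch^{-\frac{n+1}{2}}|t|^{-\frac{n-1}{2}},\qquad
\varphi\in C_0^\infty((0,+\infty)),\eqno{(1.1)}$$
and Littlewood--Paley theory turns this into the classical bound (see
\cite{Br})
$$\left\|e^{it\sqrt{G_0}}(\sqrt{G_0})^{-\frac{\alpha(n+1)}{2}}
\right\|_{L^{p'}\to L^p}\le C|t|^{-\frac{\alpha(n-1)}{2}}.\eqno{(1.2)}$$
Here and below $t\neq 0$, $2\le p<+\infty$, $1/p+1/p'=1$ and $\alpha=1-2/p$.

We study the same estimates for $G=-\Delta+V$, where $n\ge 4$ and $V$ is real
with
$$|V(x)|\le C\langle x\rangle^{-\delta},\qquad \delta>\frac{n+1}{2}.
\eqno{(1.3)}$$
This decay alone is enough at low frequencies (Moulin \cite{M}) and at
intermediate ones (Vodev \cite{V}), but the high frequency bounds of \cite{V}
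lose $\frac{n-3}{2}$ derivatives. Beals \cite{B} avoided such a loss for
Schwartz potentials. For the Schr\"odinger group, Goldberg and Visan
\cite{GV} showed that fewer than $\frac{n-3}{2}$ derivatives of $V$ do not
suffice. Estimates at exactly this regularity are due to Erdo\u{g}an and Green
\cite{EG} for $n=5,7$, and to Cheng, Huang, Huang and Zheng \cite{CHHZ} in
higher odd dimensions. For the wave group, Cardoso and Vodev \cite{CV} reached
this regularity when $4\le n\le 7$ and left $n\ge 8$ open. Following
\cite{EG}, they integrate by parts in the space variables of the first two
Born terms and bound the resulting singular integrals. The argument depends on
the term and on the dimension.

The proof given here treats all terms and all dimensions together. Set
$$s=\frac{n-3}{2},\qquad d=s+1=\frac{n-1}{2}.$$
For even $n$, $C^s$ stands for the H\"older class $C^{s-1/2,1/2}$. We assume
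that
$$\|V\|_{C^s(\{y:\,|y-x|<1\})}\le C\langle x\rangle^{-\delta}
\quad\mbox{for all }x\in\R^n,\qquad\delta>\frac{n+1}{2}.\eqno{(1.4)}$$
For $a>0$, let $\chi_a$ be smooth, equal to $0$ on $(-\infty,a]$ and to $1$ on
$[a+1,+\infty)$. Let $P_{ac}$ be the projection onto the absolutely continuous
subspace of $G$. As in \cite{M}, zero being neither an eigenvalue nor a
resonance means that $1+VG_0^{-1}$ is invertible on $L^1$.

\begin{Theorem} Let $n\ge 4$ and let $V$ be real and satisfy (1.4). For all
$a>0$, $0<\epsilon\ll 1$ and $2\le p<+\infty$,
$$\left\|e^{it\sqrt{G}}(\sqrt{G})^{-\frac{n+1}{2}-\epsilon}\chi_a(\sqrt{G})
\right\|_{L^1\to L^\infty}\le C|t|^{-\frac{n-1}{2}},\eqno{(1.5)}$$
$$\left\|e^{it\sqrt{G}}(\sqrt{G})^{-\frac{\alpha(n+1)}{2}}\chi_a(\sqrt{G})
\right\|_{L^{p'}\to L^p}\le C|t|^{-\frac{\alpha(n-1)}{2}}.\eqno{(1.6)}$$
If zero is neither an eigenvalue nor a resonance of $G$, then also
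$$\left\|e^{it\sqrt{G}}(\sqrt{G})^{-\frac{n+1}{2}+\epsilon}
\langle G\rangle^{-\epsilon}P_{ac}\right\|_{L^1\to L^\infty}
\le C|t|^{-\frac{n-1}{2}},\eqno{(1.7)}$$
$$\left\|e^{it\sqrt{G}}(\sqrt{G})^{-\frac{n+1}{2}}
\langle G\rangle^{-\epsilon}P_{ac}\right\|_{L^1\to L^\infty}
\le C|t|^{-\frac{n-1}{2}}\log(2+|t|),\eqno{(1.8)}$$
$$\left\|e^{it\sqrt{G}}(\sqrt{G})^{-\frac{\alpha(n+1)}{2}}P_{ac}
\right\|_{L^{p'}\to L^p}\le C|t|^{-\frac{\alpha(n-1)}{2}}.\eqno{(1.9)}$$
The constants do not depend on $t\neq 0$.
\end{Theorem}

\noindent
{\bf Remark 1.} This contains Theorem 1.1 of \cite{CV}. For odd $n$, their
hypothesis $V\in{\cal C}^s_\delta$ is (1.4). For even $n$, it asks for (1.4)
with $s-\frac12$ in place of $s$, and for functions $V_\theta$,
$0<\theta\le 1$, such that
$$\langle x\rangle^\delta|\partial^\beta(V-V_\theta)|\le C\theta^{1/2}
\quad(|\beta|\le s-\tfrac12),\qquad
\langle x\rangle^\delta|\partial^\beta V_\theta|\le C\theta^{-1/2}
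\quad(|\beta|\le s+\tfrac12).$$
The choice $\theta=|y-y'|/2$ bounds the H\"older quotient between two points
$y,y'$ of a unit ball and gives (1.4).\\

\noindent
{\bf Remark 2.} It is conjectured in \cite{CV} that the estimates hold for all
$n\ge4$ if $V$ satisfies (1.3) and lies in ${\cal V}^s_{\delta'}$,
$\delta'>2$. This class is defined like ${\cal C}^s_{\delta}$, with the weight
$\langle x\rangle^{\delta'+|\beta|}$ on $\partial^\beta$. For such $V$, the
seminorm of order $s$ on the unit ball about $x$ is
$O(\langle x\rangle^{-\delta'-s})$; when $n$ is even, take
$\theta=|y-y'|/(2\langle x\rangle)$. Since $\delta'+s>\frac{n+1}{2}$,
interpolation with (1.3) gives (1.4), so the conjecture follows. We do not
address their further suggestion that (1.3) could be dropped.\\

The idea is to expand the wave group in distorted plane waves
$e^{ix\cdot\xi}u(x,\xi)$. The free decay survives if $u(x,\cdot)$, rescaled
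from the shell $|\xi|\sim\lambda$ to unit size, has $d$ derivatives in $L^2$
in a Besov sense (Lemma 2.3). By Agmon's resolvent estimate, the $k$-th Born
term of $u$ has size $\lambda^{-k}$ in $L^2$. Rotating or dilating $\xi$ is the
same as rotating or dilating $V$ about $x$. Hence, on a piece of $V$ of
frequency $\mu$, a derivative in $\xi$ costs only $\min\{\lambda,\mu\}$. Such
a piece has size $\mu^{-s}$, so $d=s+1$ derivatives cost at most $\lambda$,
which the first resolvent already pays for. The derivative bounds are used
only as the far endpoint of an interpolation, so it is enough to prove them by
taking absolute values inside the integral.

The reduction to Theorem 2.1 below and the splitting of the resolvent kernel
at distance $1/\lambda$ are taken from \cite{CV} and \cite{V}. Transferring
decay from $G_0$ to $G$ through the eigenfunction expansion is in the spirit
of Yajima \cite{Y}. The use of rotation and dilation fields goes back to
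Klainerman \cite{K}; Donninger and Krieger \cite{DK} developed a vector field
method on the distorted Fourier side in one dimension. Our dyadic norm is
modelled on that of Agmon and H\"ormander \cite{AH}.

\section{Reduction to an estimate for distorted plane waves}

We use four published results. Each assumes only (1.3), with no regularity of
$V$.
\begin{itemize}
\item[(a)] If $\theta\in C_0^\infty(\R)$, then $\theta(G)$ is bounded on $L^q$
for $1\le q\le\infty$ (\cite{JN}).
\item[(b)] If $f\in C_0^\infty((0,+\infty))$, then
$\|e^{it\sqrt G}f(\sqrt G)\|_{L^1\to L^\infty}\le C_f|t|^{-d}$
(\cite[Theorem 1.1 and Remark 1]{V}, combined with (a)).
\item[(c)] If $\varphi\in C_0^\infty((0,+\infty))$ is real, then
$\Phi(t,h)=e^{it\sqrt G}\varphi(h\sqrt G)-e^{it\sqrt{G_0}}\varphi(h\sqrt{G_0})$
satisfies $\|\Phi(t,h)\|_{L^2\to L^2}\le Ch$ for all $t$ and $0<h\le1$
(\cite[Theorem 3.1]{V}).
\item[(d)] If zero is neither an eigenvalue nor a resonance, then (1.7)--(1.9)
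hold with an extra factor $\langle G\rangle^{-\kappa}$ inside the norm. Here
$\kappa=s/2$ in (1.7) and (1.8), and $\kappa=\alpha s/2$ in (1.9)
(\cite[Corollary 1.2]{M}).
\end{itemize}
What remains is the following high frequency bound.

\begin{Theorem} Assume (1.4) and let $\epsilon>0$. There is $h_0>0$ such that
for $0<h\le h_0$,
$$\left\|e^{it\sqrt G}\varphi(h\sqrt G)\right\|_{L^1\to L^\infty}
\le Ch^{-\frac{n+1}{2}-\epsilon}|t|^{-d},\eqno{(2.1)}$$
uniformly for $\varphi$ in any bounded subset of $C_0^\infty([1/2,2])$.
\end{Theorem}

Let us deduce Theorem 1.1. Fix a real $\varphi_0\in C_0^\infty([1/2,2])$ with
$\sum_{j\in{\bf Z}}\varphi_0(2^{-j}\lambda)=1$ for $\lambda>0$. Let $f$ be
smooth on $(0,+\infty)$, vanish near $0$, and satisfy
$f^{(j)}(\lambda)=O(\lambda^{-m-j})$ for all $j$. Then
$$f(\lambda)=f_0(\lambda)+\sum_{h=2^{-j}\le h_0}h^m\varphi_h(h\lambda),\qquad
\varphi_h(\lambda)=h^{-m}f(\lambda/h)\varphi_0(\lambda),\eqno{(2.2)}$$
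where $f_0\in C_0^\infty((0,+\infty))$ and the $\varphi_h$ form a bounded set.
So (b) and (2.1) give
$$\left\|e^{it\sqrt G}f(\sqrt G)\right\|_{L^1\to L^\infty}\le C|t|^{-d}
\qquad\mbox{if }m>\frac{n+1}{2}.\eqno{(2.3)}$$
This includes (1.5).

For (1.6), take $m=\frac{\alpha(n+1)}{2}$ and $f=\lambda^{-m}\chi_a$. If $h_0$
is small, then $\varphi_h=\varphi:=\lambda^{-m}\varphi_0$ for all $h\le h_0$.
Interpolating (c) with (1.1) and (2.1), we get
$$h^m\|\Phi(t,h)\|_{L^{p'}\to L^p}\le
Ch^{1-\alpha(1+\epsilon)}|t|^{-\alpha d}.$$
As $\alpha<1$, this is summable over dyadic $h$ for small $\epsilon$. The term
$f_0$ is handled, for $G$ and for $G_0$, by interpolating (b) with the trivial
$L^2$ bound. Thus $e^{it\sqrt G}f(\sqrt G)-e^{it\sqrt{G_0}}f(\sqrt{G_0})$ obeys
the bound in (1.6). So does $e^{it\sqrt{G_0}}f(\sqrt{G_0})$, by (1.2), and
(1.6) follows.

For (1.7)--(1.9), choose $\theta\in C_0^\infty(\R)$ with
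$\theta(\lambda^2)=1-\chi_1(\lambda)$ for $\lambda\ge0$, so that
$P_{ac}=\theta(G)P_{ac}+\chi_1(\sqrt G)$. The second part is covered by (2.3)
and (1.6). For the first, compose the operators in (d) with
$\langle G\rangle^\kappa\theta(G)$ and use (a).\\

{\it Proof of Theorem 2.1.} We recall the standard properties of the free
resolvents $R_0^\pm(\lambda)=(G_0-\lambda^2\mp i0)^{-1}$, $\lambda\ge 1$, and
write $R_0=R_0^+(\lambda)$. The kernel of $R_0$ is $E_\lambda(x-y)$, where
$E_\lambda(z)=|z|^{2-n}H(\lambda|z|)$ and $H(\rho)$ is a constant times
$\rho^\nu H^{(1)}_\nu(\rho)$, $\nu=\frac{n-2}{2}$. The expansions of the Hankel
function at $0$ and at infinity give
$$\left|(\lambda\partial_\lambda)^mE_\lambda(z)\right|
\le C_m|z|^{2-n}(1+\lambda|z|)^{s+m},\qquad m\ge0.\eqno{(2.4)}$$
Agmon's estimate \cite{A} states that, for every $\sigma>1/2$,
$$\left\|\langle x\rangle^{-\sigma}R_0^\pm(\lambda)\langle x\rangle^{-\sigma}
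\right\|_{L^2\to L^2}\le C\lambda^{-1}.\eqno{(2.5)}$$
Put ${\cal E}_\lambda g(x)=\int_{\Sp}e^{i\lambda x\cdot\omega}g(\omega)d\omega$.
Then $R_0^+-R_0^-=\pi i(2\pi)^{-n}\lambda^{n-2}
{\cal E}_\lambda{\cal E}_\lambda^*$, so (2.5) implies
$$\left\|\langle x\rangle^{-\sigma}{\cal E}_\lambda g\right\|_{L^2}
\le C\lambda^{-d}\|g\|_{L^2(\Sp)}.\eqno{(2.6)}$$

Define the amplitude of the distorted plane waves by the Born series
$$u=\sum_{k=0}^\infty(-1)^ku_k,\qquad
u_k(x,\xi)=e^{-ix\cdot\xi}\left((R_0^+(|\xi|)V)^ke_\xi\right)(x),
\qquad e_\xi(y)=e^{iy\cdot\xi}.$$
Each $u_k$ is an absolutely convergent integral, because
$E_\lambda(z)=O(|z|^{-d})$ at infinity and $d+\delta>n$. We measure $u$ in the
norm of the Besov space $B^d_{2,1}(\R^n)$:
$$\|f\|_B=\sum_{r\in{\cal D}}r^d\|\widehat f\|_{L^2(\Omega_r)},\qquad
{\cal D}=\{1,2,4,\dots\},$$
where $\Omega_1=\{|z|\le 1\}$ and $\Omega_r=\{r/2<|z|\le r\}$ for $r\ge2$. Fix
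$\psi\in C_0^\infty(\{1/4<|\eta|<4\})$ with $\psi=1$ for $1/2\le|\eta|\le2$.
The next theorem is proved in Sections 3 and 4.

\begin{Theorem} Assume (1.4). For large $\lambda$, the series for
$u(x,\lambda\omega)$ converges in $L^2(\Sp)$, uniformly in $x$ and $\lambda$.
For every $\epsilon>0$ there are $C,h_0>0$ such that the functions
$f_{x,h}(\eta)=\psi(\eta)u(x,\eta/h)$ satisfy
$$\|f_{x,h}\|_B\le Ch^{-\epsilon},\qquad x\in\R^n,\quad 0<h\le h_0.
\eqno{(2.7)}$$
\end{Theorem}

For large $\lambda$, (2.5) shows that $1+R_0^\pm V$ is inverted on
$\langle x\rangle^\sigma L^2$, $1/2<\sigma\le\delta/2$, by its Neumann series.
The corresponding resolvents $R^\pm$ of $G$ satisfy
$$R^+-R^-=(1+R_0^+V)^{-1}(R_0^+-R_0^-)(1+VR_0^-)^{-1}
=\pi i(2\pi)^{-n}\lambda^{n-2}{\cal F}_\lambda{\cal F}_\lambda^*,$$
where ${\cal F}_\lambda=(1+R_0^+V)^{-1}{\cal E}_\lambda$ has kernel
$e^{i\lambda x\cdot\omega}u(x,\lambda\omega)$. Insert this in Stone's formula
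and put $\lambda\omega=\eta/h$. For small $h$, the kernel of
$e^{it\sqrt G}\varphi(h\sqrt G)$ becomes
$$(2\pi h)^{-n}\int e^{i(T|\eta|+X\cdot\eta)}\varphi(|\eta|)
f_{x,h}(\eta)\overline{f_{y,h}(\eta)}\,d\eta,\qquad
T=\frac th,\quad X=\frac{x-y}{h}.$$
By (2.7) and the lemma below, this is $O(h^{-n+d-2\epsilon}|t|^{-d})$. Since
$n-d=\frac{n+1}{2}$ and $\epsilon$ is arbitrary, (2.1) follows.
\eproof

\begin{lemma} Uniformly for $T\neq0$, $X\in\R^n$ and $\varphi$ in a bounded
subset of $C_0^\infty([1/2,2])$,
$$\left|\int e^{i(T|\eta|+X\cdot\eta)}\varphi(|\eta|)f(\eta)
\overline{g(\eta)}\,d\eta\right|\le C|T|^{-d}\|f\|_B\|g\|_B.\eqno{(2.8)}$$
\end{lemma}

{\it Proof.} Let $K(z)=\int e^{i(T|\eta|+z\cdot\eta)}\varphi(|\eta|)d\eta$. The
Fourier transform of the measure on $\Sp$ has the form
$\sum_\pm e^{\pm i|z|}c_\pm(|z|)$, with
$c_\pm^{(j)}(\rho)=O(\langle\rho\rangle^{-d-j})$. Integrating by parts in
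$|\eta|$ gives
$$|K(z)|\le C\langle z\rangle^{-d}\langle|z|-|T|\rangle^{-d-2}
\le C|T|^{-d}\langle|z|-|T|\rangle^{-2}.$$
Any sphere meets a ball of radius $r$ in a set of area at most $Cr^{n-1}$.
Hence, in polar coordinates, the integral of $|K|$ over any ball of radius $r$
is at most $C|T|^{-d}r^{2d}$. The integral in (2.8) equals
$$(2\pi)^{-2n}\sum_{r,r'\in{\cal D}}\int_{\Omega_r}\int_{\Omega_{r'}}
K(X+z-z')\widehat f(z)\overline{\widehat g(z')}\,dz'dz.$$
By Schur's test, the $(r,r')$ term is at most
$C|T|^{-d}r^d(r')^d\|\widehat f\|_{L^2(\Omega_r)}
\|\widehat g\|_{L^2(\Omega_{r'})}$. Summing gives (2.8).
\eproof

\section{Proof of Theorem 2.2}

We first cut $V$ into smooth, compactly supported pieces. Let
$\zeta\in C_0^\infty(\{|y|<1/2\})$ equal $1$ for $|y|\le1/4$. Put
$\zeta_1=\zeta$, and $\zeta_r(y)=\zeta(y/r)-\zeta(2y/r)$ for $r\ge 2$. Define
$$V_{r,\mu}=\zeta(\cdot/2r)\,\zeta_\mu(D)(\zeta_rV),\qquad r,\mu\in{\cal D}.$$
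By (1.4), $\|\zeta_rV\|_{C^s}\le Cr^{-\delta}$. We also have the usual
Littlewood--Paley bound $\|\partial^\beta\zeta_\mu(D)f\|_{L^\infty}\le
C_\beta\mu^{|\beta|-s}\|f\|_{C^s}$. Therefore
$$V=\sum_{r,\mu}V_{r,\mu},\qquad{\rm supp}\,V_{r,\mu}\subset\{|y|\le r\},\qquad
|\partial^\beta V_{r,\mu}|\le C_\beta r^{-\delta}\mu^{|\beta|-s}.\eqno{(3.1)}$$
In particular $\sum|V_{r,\mu}(y)|\le C\langle y\rangle^{-\delta}$. By dominated
convergence, $u_k(x,\xi)$ is, for $k\ge1$, the sum over all
$r_1,\mu_1,\dots,r_k,\mu_k\in{\cal D}$ of the functions
$$b(\xi)=e^{-ix\cdot\xi}\left(R_0W_1\cdots R_0W_ke_\xi\right)(x),\qquad
W_j=V_{r_j,\mu_j},\quad R_0=R_0^+(|\xi|).\eqno{(3.2)}$$
To such a function we attach the numbers
$$P=r_1\cdots r_k,\qquad Q=\mu_1\cdots\mu_k,\qquad A=P^{-\delta}Q^{-s},\qquad
M=1+\frac{|x|}{r_1}.$$
The letter $Z$ denotes any of the vector fields $\xi\cdot\nabla_\xi$ and
$\xi_l\partial_{\xi_{l'}}-\xi_{l'}\partial_{\xi_l}$. Theorem 2.2 is obtained by
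interpolating between the following two bounds.

\begin{prop} Let $0<\epsilon<1$ and let $N\ge1$ be an integer. There is a
constant $C$, depending only on $n,V,\epsilon,N$, such that every function
(3.2) satisfies, for $|\xi|=\lambda\ge1$ and $0\le m\le N$,
$$\|b(\lambda\,\cdot)\|_{L^2(\Sp)}\le C^k\lambda^{-k}P^{1+\epsilon}AM^{-d},
\eqno{(3.3)}$$
$$|Z_1\cdots Z_mb(\xi)|\le C^k\lambda^{sk}P^{d+1}AM^{-d}
\big(MP\min\{\lambda,Q\}\big)^m.\eqno{(3.4)}$$
\end{prop}

We may assume $3\epsilon\le\min\{1,\delta-d-1\}$, and we fix
$N\ge d^2/\epsilon$. Summing (3.3) over the $r_j$ and $\mu_j$ gives
$\|u_k(x,\lambda\,\cdot)\|_{L^2(\Sp)}\le(C/\lambda)^k$. This proves the
convergence of the series.

Let $h\le1/4$ and $b_h(\eta)=\psi(\eta)b(\eta/h)$. The fields $Z$ are invariant
under dilations. On ${\rm supp}\,\psi$, every $\partial_{\eta_l}$ is a
combination of them with smooth coefficients. Put
$$S=h^kP^{1+\epsilon}AM^{-d},\qquad L=MP\min\{h^{-1},Q\}\ge1.$$
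Since $h^{-sk}=h^kh^{-dk}$, Proposition 3.1 gives
$$\|b_h\|_{L^2}\le C^kS,\qquad\|b_h\|_{H^N}\le C^kS\,(h^{-k}P)^dL^N.$$
For any $f\in H^N$ we have $\|\widehat f\|_{L^2(\Omega_r)}\le
C\min\{\|f\|_{L^2},r^{-N}\|f\|_{H^N}\}$. Splitting the sum that defines
$\|f\|_B$ where the two quantities are equal, we obtain
$$\|f\|_B\le C\|f\|_{L^2}^{1-d/N}\|f\|_{H^N}^{d/N}.\eqno{(3.5)}$$
Hence
$$\|b_h\|_B\le C^kS\,(h^{-k}P)^{\epsilon}L^d
=C^kh^{k(1-\epsilon)}P^{d+1+2\epsilon-\delta}Q^{-s}\min\{h^{-1},Q\}^d.$$
The powers of $M$ have cancelled, so this bound is uniform in $x$. As
$d=(1+\epsilon)+(s-\epsilon)$, we have
$\min\{h^{-1},Q\}^d\le h^{-1-\epsilon}Q^{s-\epsilon}$, and so
$$\|b_h\|_B\le h^{-1-\epsilon}\left(Ch^{1-\epsilon}\right)^k(PQ)^{-\epsilon}.
\eqno{(3.6)}$$
The sum of $(PQ)^{-\epsilon}$ over all $r_j,\mu_j$ is $(1-2^{-\epsilon})^{-2k}$.
Since $u_0=1$, we conclude that for small $h$,
$$\|f_{x,h}\|_B\le\|\psi\|_B+h^{-1-\epsilon}\sum_{k\ge1}
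\left(C'h^{1-\epsilon}\right)^k\le C''h^{-2\epsilon}.$$
This is (2.7), with $2\epsilon$ in place of $\epsilon$.
\eproof

\section{Study of the function $b$}

This section proves Proposition 3.1. We will use the elementary bound
$$\int_{|y|\le r}|x-y|^{-\gamma}dy\le Cr^{n-\gamma}(1+|x|/r)^{-\gamma},\qquad
0\le\gamma<n.\eqno{(4.1)}$$
Let $\sigma=(1+\epsilon)/2$ and
$$\|v\|_\lambda=\|v\|_{L^\infty}+\lambda^d\|\langle y\rangle^{-\sigma}v\|_{L^2}.$$

\begin{lemma} Let $\lambda,r\ge1$, and let $W$ be bounded and supported in
$\{|y|\le r\}$. Then
$$\|R_0Wv\|_\lambda+\sup_x\,(1+|x|/r)^d\,|(R_0Wv)(x)|
\le C\lambda^{-1}r^{1+\epsilon}\|W\|_{L^\infty}\|v\|_\lambda.$$
\end{lemma}

{\it Proof.} The weighted $L^2$ part of $\|R_0Wv\|_\lambda$ is bounded by
(2.5), because $\langle y\rangle^{2\sigma}|W|\le
Cr^{1+\epsilon}\|W\|_{L^\infty}$. It remains to bound the supremum, which also
controls the $L^\infty$ part. By (2.4),
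$$|E_\lambda(z)|\le C\lambda^s|z|^{-d}+C|z|^{2-n}{\bf 1}_{|z|\le1/\lambda}.$$
By Cauchy--Schwarz and (4.1) with $\gamma=2d=n-1$, the first term contributes
to $|(R_0Wv)(x)|$ at most
$$C\lambda^s\|W\|_{L^\infty}\cdot r^{1/2}(1+|x|/r)^{-d}\cdot
r^\sigma\lambda^{-d}\|v\|_\lambda.$$
This is the required bound, since $s-d=-1$. The second term contributes at
most $C\lambda^{-2}\|W\|_{L^\infty}\|v\|_{L^\infty}$, and nothing when
$|x|>2r$.
\eproof

{\it Proof of (3.3).} For $g\in L^2(\Sp)$,
$$\int_{\Sp}e^{i\lambda x\cdot\omega}b(\lambda\omega)g(\omega)d\omega
=\left(R_0W_1\cdots R_0W_k{\cal E}_\lambda g\right)(x).$$
By Cauchy--Schwarz and (2.6),
$\|{\cal E}_\lambda g\|_\lambda\le C\|g\|_{L^2(\Sp)}$. Apply Lemma 4.1 $k$
times, using its norm bound for $W_k,\dots,W_2$ and its pointwise bound for
$W_1$. By (3.1), the right-hand side is at most
$C^k\lambda^{-k}P^{1+\epsilon}AM^{-d}\|g\|_{L^2(\Sp)}$. Duality gives (3.3).
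\eproof

{\it Proof of (3.4).} Move the origin to $x$ by setting $U_j(z)=W_j(x+z)$.
With $z_0=0$ and $\lambda=|\xi|$,
$$b(\xi)=b[U_1,\dots,U_k](\xi):=\int e^{i\xi\cdot z_k}\prod_{j=1}^k
E_\lambda(z_j-z_{j-1})U_j(z_j)\,dz_1\cdots dz_k.\eqno{(4.2)}$$
On the support of the integrand, $|z_j|\le|x|+r_j\le MP$. Put
$\Gamma(z)=|z|^{2-n}+|z|^{-d}$, so that
$|E_\lambda|\le C\lambda^s\Gamma$ by (2.4). Integrate in the order
$z_k,\dots,z_1$, using (4.1) with $\gamma=n-2$ and $\gamma=d$, and keep the
decaying factor only at the last step. This gives
$$\int\prod_{j=1}^k\Gamma(z_j-z_{j-1}){\bf 1}_{|x+z_j|\le r_j}\,
dz_1\cdots dz_k\le C^kP^{d+1}M^{-d}.\eqno{(4.3)}$$
Together with (3.1), this proves (3.4) for $m=0$. For $m\ge1$ we differentiate
(4.2) in two ways. Each produces at most $(k+1)^N\le C^k$ terms.

First, differentiate under the integral sign. The rotation fields annihilate
$E_\lambda$, and $\xi\cdot\nabla_\xi$ acts on it as $\lambda\partial_\lambda$.
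By (2.4), each field falling on a factor $E_\lambda$ multiplies its bound by
$C\lambda MP$. The same is true for the factor $e^{i\xi\cdot z_k}$. So (4.3)
gives (3.4) with $\lambda$ in place of the minimum.

Second, move the derivatives onto the potential. Let $\tau>0$ and $O\in SO(n)$.
We have $E_{\tau\lambda}(Oz/\tau)=\tau^{n-2}E_\lambda(z)$, so the substitution
$z_j\mapsto Oz_j/\tau$ in (4.2) yields
$$b[U_1,\dots,U_k](\tau O\xi)=b[\widetilde U_1,\dots,\widetilde U_k](\xi),
\qquad\widetilde U_j(z)=\tau^{-2}U_j(Oz/\tau).$$
Differentiating at $\tau=1$, $O=I$, we find
$$Z\,b[U_1,\dots,U_k]=\sum_{j=1}^kb[U_1,\dots,Z'U_j,\dots,U_k].$$
Here $Z'=-2-z\cdot\nabla_z$ if $Z=\xi\cdot\nabla_\xi$, and $Z'$ is the same
rotation field in the variable $z$ otherwise. Iterate this identity. By (3.1),
applying $m_j$ operators $Z'$ to $U_j$ gives a function supported in
$\{|x+z|\le r_j\}$ and bounded by
$C(MP\mu_j)^{m_j}r_j^{-\delta}\mu_j^{-s}$. Since $\sum m_j=m$ and
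$\mu_j\le Q$, (4.3) gives (3.4) with $Q$ in place of the minimum.
\eproof

This completes the proof of Theorem 1.1.\\

\noindent
{\bf Remark 3.} The factor $h^{-\epsilon}$ in (2.1) does not affect Theorem
1.1. It is removed in \cite{CV} for $n\le6$, and it can be removed for all $n\ge4$
as follows. By (3.6), the terms with $k\ge2$ contribute $O(h^{1-3\epsilon})$ to
$\|f_{x,h}\|_B$, so let $k=1$. Each of the two differentiations above writes
$Z_1\cdots Z_mb(\lambda\omega)$ as a bounded number of terms
$c(\omega)\int e^{i\lambda\omega\cdot z}F(z)dz$. Here $c$ is a monomial, and
$F$ does not depend on $\omega$, is supported in $\{|x+z|\le r_1\}$, and
satisfies
$$|F(z)|\le C\ell^mA|z|^{2-n}(1+\lambda|z|)^s,$$
with $\ell=MP\lambda$ and $\ell=MPQ$ respectively. For $k=1$, the proof of
(3.3) used only such a pointwise bound on the kernel. Hence
$\|b_h\|_{H^N}\le CSL^N$, and (3.5) gives
$$\|b_h\|_B\le CP^{-\epsilon}hQ^{-s}\min\{h^{-1},Q\}^d
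=CP^{-\epsilon}\min\{hQ,(hQ)^{-s}\}.$$
The sum over $P,Q\in{\cal D}$ is bounded uniformly in $h$. Thus (2.7) and
(2.1) hold with $\epsilon=0$.

\end{document}
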